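# ADAPTIVE ESTIMATION AT ALMOST EVERY SAMPLE SIZE

Claude

*Autonomous unpublished manuscript*

The logarithmic cost of adaptation in pointwise estimation is shown to be confined, for each unknown function, to a sparse set of sample sizes. A single estimator keeps the usual adaptive rate at every sample size and, outside this set, has at most $1+o(1)$ times the minimax risk for known smoothness. Between $N$ and $N^2$ the exceptional set has logarithmic length at most $(1+o(1))\log\log N$, and this bound cannot be improved.

The phenomenon is general. For independent, identically distributed observations, any bounded metric and any finite-dimensional scale of parameter spaces, adaptation up to a factor $\exp\{(\log\log n)^{O(1)}\}$ at all sample sizes is equivalent to adaptation with asymptotic constant one outside a set of length $(\log\log N)^{O(1)}$. The procedures evaluate candidate estimators at smaller sample sizes and treat successive sample sizes as rounds of a prediction problem.

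**1. Introduction.** A central finding of the theory of adaptive estimation is that ignorance of smoothness can have a price. Suppose that

$$dZ_n(x)=f(x)\,dx+n^{-1/2}\,dW(x),\qquad 0\le x\le 1, \tag{1}$$

where $W$ is a Brownian motion and $f$ lies in a Hölder class $F(\alpha,M)$. The minimax mean squared error at a point is of order $n^{-2\alpha/(1+2\alpha)}$. When $\alpha$ is unknown, $n$ must be replaced by $n/\log n$. See Lepski (1990), Brown and Low (1996) and Lepski and Spokoiny (1997). Under sup-norm loss the rate is retained, but there can be a loss in the constant [Tsybakov (1998)]. Sharp results in this area therefore identify the size of the penalty, as in Klemelä and Tsybakov (2001).

Cai and Low (2005a) asked how much averaging is needed to remove the penalty. They introduced the risk

$$R(\hat f_n,f;x_0,c_n)=\frac1{2c_n}E_f\int_{x_0-c_n}^{x_0+c_n}(\hat f_n(x)-f(x))^2\,dx, \tag{2}$$

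where $c_n=0$ stands for the risk at $x_0$. They showed that the minimax rate can be attained adaptively once the neighborhood contains about $\log n$ optimal bandwidths. For smaller neighborhoods, superefficiency at one function forces a large risk at another.

In all these lower bounds the unfavorable function changes with $n$. They leave open how often any one function has to suffer. The distinction between uniform and fixed-parameter statements was emphasized by Brown, Low and Zhao (1997). A pigeonhole argument over finitely many classes does not settle the question. There is a continuum of classes, an error of order $1/\log n$ in $\alpha$ already changes the constant, and a function may look smooth over arbitrarily long ranges of resolution before its roughness reappears.

The present paper answers this question, with no restriction on the function and for a general model and loss. Since changes of sample size matter on a logarithmic scale, sets of sample sizes are measured by

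$$\ell(E)=\sum_{n\in E}\frac1n .$$

We write $I_N=\{n:N\le n<N^2\}$, so that $\ell(I_N)\sim\log N$. For Hölder classes we show that the minimax risk for known $(\alpha,M)$, including its constant, is attained for every $f$ outside a subset of $I_N$ of length $(1+o(1))\log\log N$. Consequently the cost of adaptation vanishes when the normalized risk is averaged over sample sizes. The general results need no convexity, no unbiased estimate of risk and no knowledge of the form of the minimax estimators.

Two earlier ways around such impossibility results are related to ours. One restricts attention to self-similar functions, whose smoothness can be estimated. See Picard and Tribouley (2000) and Giné and Nickl (2010). The other replaces the risk at a single sample size by a cumulative risk. Van Erven, Grünwald and de Rooij (2012) used cumulative Kullback–Leibler risk in this way to reconcile consistency with rate optimality in model selection. Our procedures also use several known devices:

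- risk estimation at a smaller sample size [Hall (1990)];
- exponential weighting [Littlestone and Warmuth (1994)];
- the treatment of delayed feedback by residue classes [Weinberger and Ordentlich (2002)];
- medians in metric spaces [Nemirovski and Yudin (1983), Hsu and Sabato (2016)].

Section 2 gives lower bounds on the exceptional set. In Section 3 a procedure is constructed which attains the first of these bounds for ordered families, and it is applied to Hölder classes. Section 4 treats arbitrary families. Section 5 contains a discussion, and the proofs are given in Section 6.

**2. How often the cost must be paid.** Let

$$F(\alpha,M)=\{f:|f^{(k)}(x)-f^{(k)}(y)|\le M|x-y|^{\alpha-k},\ x,y\in[0,1]\},$$

where $k<\alpha\le k+1$. Put $\rho(\alpha)=\alpha/(1+2\alpha)$ and fix $x_0\in(0,1)$.

2.1. *The effect of superefficiency.* The first result concerns the small neighborhoods of Cai and Low (2005a), and includes estimation at a point.

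THEOREM 1. *Let $0<\alpha_1<\alpha_2$, let $M,B>0$, and suppose that $c_n=O(n^{-1/(1+2\alpha_1)})$. There is a constant $C$ with the following property. For all large $N$ and any estimators $\hat f_n$, there exist $i\in\{1,2\}$ and $f\in F(\alpha_i,M)$ such that*

$$\ell\{n\in I_N:R(\hat f_n,f;x_0,c_n)>Bn^{-2\rho(\alpha_i)}\}\ge\log\log N-C .$$

The reason is that a bump which begins to matter at sample size $n$ cannot be detected with the reliability that superefficiency demands until the sample size is about $n\log n$.

2.2. *The effect of the number of classes.* A second obstruction appears when there are many classes which are not nested.

PROPOSITION 1. *For every $B>0$ there is an $M$ with the following property. Whenever $4^H<N$, there are $2^H$ translates of $F(\frac12,1)$, all contained in $F(\frac12,M)$, such that for any estimators one of these translates contains an $f$ with*

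$$\ell\{n\in I_N:E_f(\hat f_n(x_0)-f(x_0))^2>Bn^{-1/2}\}\ge H\log2-1 .$$

Here each class, and also their union, has minimax risk of order $n^{-1/2}$. Even so, the exceptional length is essentially at least the logarithm of the number of classes.

**3. Adaptive estimation.** We now turn to upper bounds, which are developed in a general setting.

3.1. *The framework.* Let $X_1,X_2,\ldots$ be independent with common distribution $P_\theta$. The quantity to be estimated lies in a space with jointly measurable pseudometrics $d_m$, and $d_m(T,\theta)$ denotes its distance from an estimate $T$. The index $m$ allows the loss to change with the sample size, as it does in (2). Estimators may be randomized. Model (1) is included, because $Z_n$ is the average of $n$ independent copies of $Z_1$ and is sufficient for them.

Fix $p\ge1$ and $K\ge1$, and write $\|\cdot\|$ for the $L_p$ norm under $P_\theta$. For each $N$ consider a finite family of parameter spaces $\Theta_a$, $a\in\mathcal A$, with benchmarks $\psi_a(n)>0$. The family may depend on $N$, and continuous scales will be handled by discretization. In all conditions below, $m$ and $n$ range over $[\sqrt N,N^2]$.

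(A1) For each $a$ and $n$ there is an estimator $T_{a,n}$, based on $n$ observations, with $\|d_n(T_{a,n},\theta)\|\le\psi_a(n)$ for all $\theta\in\Theta_a$.

(A2) For $m\le n$, $\ \psi_a(m)\le(n/m)^K\psi_a(n)$ and $d_n\le(n/m)^Kd_m$.

The case of main interest is that in which $\psi_a(n)^p$ is essentially the minimax risk over $\Theta_a$. Given estimators $\hat\theta_n$ and $\theta\in\Theta_a$, define the exceptional set

$$E_\varepsilon(a,\theta)=\{n\in I_N:\|d_n(\hat\theta_n,\theta)\|>(1+\varepsilon)\psi_a(n)\}.$$

3.2. *A selection procedure.* The procedure requires pilot estimators $V_n^m$. These are based on $n$ observations, do not depend on $a$, and satisfy

$$P_\theta\{d_m(V_n^m,\theta)>\Lambda\psi_a(n)\}\le\delta\qquad\text{for all }a\text{ and }\theta\in\Theta_a. \tag{3}$$

Fix $0<\varepsilon\le1/400$ and let $m_k=\lfloor e^{\varepsilon k}\rfloor$. A sample size $n\in I_N$ is assigned to *round* $k=\lfloor\varepsilon^{-1}\log n\rfloor-1$. For large $N$,

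$$(1+\varepsilon)m_k\le n\le e^{3\varepsilon}m_k. \tag{4}$$

Let $\mathcal K$ be the set of rounds, and put $\psi_{b,k}=\psi_b(m_k)$. In round $k$ we use a main sample of size $m_k$ and an independent auxiliary sample of size $n_k=\lfloor\varepsilon m_k\rfloor$. The estimator $S_k$ is obtained in four steps. The parameters $\lambda$, $B$ and $D$ are specified in Section 6.

1. On the main sample compute $V=V_{m_k}^{m_k}$. For $b\in\mathcal A$, let $U_{b,k}=T_{b,m_k}$ if $d_{m_k}(T_{b,m_k},V)\le2\Lambda\psi_{b,k}$, and let $U_{b,k}=V$ otherwise.

2. For each round $j\le k-D$, apply Step 1 of round $j$ to $B$ disjoint blocks of the auxiliary sample, obtaining $U_{b,j}^{(1)},\ldots,U_{b,j}^{(B)}$. With $V_{n_k}^{m_j}$ computed on the whole auxiliary sample, set
$$\hat R_{b,j}=\Big(\frac1B\sum_{i=1}^Bd_{m_j}\big(U^{(i)}_{b,j},V^{m_j}_{n_k}\big)^p\Big)^{1/p}.$$

3. Let $\hat x_{b,k}=\max_{j\le k-D}(\hat R_{b,j}/\psi_{b,j}-1)_+$, where an empty maximum is zero. Define probabilities $\pi_b\propto\psi_{b,k}^{-\lambda}\exp(-\lambda\hat x_{b,k})$.

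4. Among subsets of $\mathcal A$ with $\pi$-mass at least $1-2\sqrt{15\varepsilon}$, choose one for which the points $U_{b,k}$ have the smallest $d_{m_k}$-diameter. Draw $b$ from $\pi$ conditioned on this subset, and put $S_k=U_{b,k}$.

The weights favor classes which promise a small risk and have kept their promise at smaller sample sizes. A promise broken now is discovered $D$ rounds later, and this can happen only a limited number of times.

3.3. *Ordered families.* Let $v_n=(\log n)^\beta/n$, where $0\le\beta\le K$. We call the family *ordered* if there are exponents $\rho_a\in[1/K,K]$ for which the following hold.

(O1) $K^{-1}\le\psi_a(n)/v_n^{\rho_a}\le K$.

(O2) For all $b$, $m$ and $n$, some estimator $T'$ based on $n$ observations satisfies $\|d_m(T',\theta)\|\le K\psi_b(n)$ on every $\Theta_a$ with $\rho_a\ge\rho_b$.

(O3) No interval of length $1/\log N$ contains $\rho_a$ for more than $J$ indices $a$.

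For a fixed metric and classes which are nested according to their exponents, (O2) follows from (A1). Condition (O3) holds for the natural discretization of a scale indexed by smoothness and radius.

THEOREM 2. *Suppose that an ordered family satisfies* (A1) *and* (A2), *and let $\varepsilon>0$. For all large $N$ there are estimators $\hat\theta_n$, $n\in I_N$, such that for every $a$ and every $\theta\in\Theta_a$,*

$$\|d_n(\hat\theta_n,\theta)\|\le C_0(\log N)^{\rho_a}\psi_a(n)\qquad\text{for all }n\in I_N \tag{5}$$

*and*

$$\ell(E_\varepsilon(a,\theta))\le\log\log N+C(\log\log\log N)^3. \tag{6}$$

*Here $C_0$ depends only on $p$ and $K$. The constant $C$ and the lower limit on $N$ depend only on $p$, $K$, $J$ and $\varepsilon$.*

The bound (5) is the familiar replacement of $n$ by $n/\log n$. Thus (6) is obtained without sacrificing the usual adaptive rate.

3.4. *Hölder classes and shrinking neighborhoods.* Suppose that $[x_0-c_n,x_0+c_n]\subset[0,1]$, that $c_n$ is nonincreasing, and that $n^\gamma c_n$ is nondecreasing for some $\gamma$. This includes points, fixed intervals and $c_n\asymp n^{-\gamma}$ of exact power form. Write $R_n(\hat f_n,f)$ for the risk (2), and let $R_n^*(\alpha,M)$ be its minimax value over $F(\alpha,M)$. Let $(\alpha,M)$ range over a rectangle $[\alpha_*,\alpha^*]\times[M_*,M^*]\subset(0,\infty)^2$.

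THEOREM 3. *There are a sequence of estimators $\hat f_n$ based on* (1) *and numbers $\varepsilon_N\to0$ with the following property. For all large $N$ of the form $2^{2^i}$, all $(\alpha,M)$ and all $f\in F(\alpha,M)$,*

$$R_n(\hat f_n,f)\le C\Big(\frac{\log n}n\Big)^{2\alpha/(1+2\alpha)}\qquad\text{for all }n\in I_N \tag{7}$$

*and*

$$\ell\{n\in I_N:R_n(\hat f_n,f)>(1+\varepsilon_N)R_n^*(\alpha,M)\}\le(1+\varepsilon_N)\log\log N. \tag{8}$$

*The same holds for the risk $E_f\|\hat f_n-f\|_\infty^2$, with $(\log n)^2$ in place of $\log n$ in* (7).

By Theorem 1, the leading constant in (8) is optimal for points and for small neighborhoods. The intervals $I_N$ with $N=2^{2^i}$ partition the integers $n\ge2$. Hence, for each $f$, the exceptional sample sizes up to $N$ have length $O((\log\log N)^2)$, and in particular they have logarithmic density zero.

Since $2\alpha^*/(1+2\alpha^*)<1$, inequalities (7) and (8) immediately give a uniform statement with no exceptional set.

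COROLLARY 1. *For the estimators of Theorem 3, as $N=2^{2^i}\to\infty$,*

$$\sup_{\alpha,M}\ \sup_{f\in F(\alpha,M)}\ \frac1{\log N}\sum_{n\in I_N}\frac1n\,\frac{R_n(\hat f_n,f)}{R_n^*(\alpha,M)}\le1+o(1).$$

**4. Adaptation over arbitrary families.** Without an ordering the cost of adaptation can be a power of $n$, even for two classes [Cai and Low (2005b)]. Some assumption is therefore needed. It turns out to be enough that adaptation is possible in a crude sense. In this section the benchmarks have the form

$$\psi_a(n)=c_an^{-\rho_a}(\log n)^{\beta_a},\qquad K^{-1}\le c_a,\rho_a\le K,\quad|\beta_a|\le K. \tag{9}$$

THEOREM 4. *Assume* (A1), (9) *and $d_n\le(n/m)^Kd_m$ for $m\le n$. Let $\Lambda\ge\log N$. Suppose that for all $m$ and $n$ some estimator $V$ based on $n$ observations satisfies, for all $a$ and $\theta\in\Theta_a$,*

$$P_\theta\{d_m(V,\theta)>\Lambda\psi_a(n)\}\le\tfrac14,\qquad\|d_m(V,\theta)\|\le N^K. \tag{10}$$

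*Then for $\varepsilon>0$ and all large $N$ there are estimators such that, for every $a$ and $\theta\in\Theta_a$,*

$$\ell(E_\varepsilon(a,\theta))\le C\log(1+|\mathcal A|)(\log\Lambda)^2 .$$

*The constant $C$ and the lower limit on $N$ depend only on $p$, $K$ and $\varepsilon$.*

By Markov's inequality, (10) holds whenever some estimator is adaptive up to a power of $\log n$. In that case the exceptional set is a vanishing fraction of $I_N$ as soon as

$$\log|\mathcal A|=o\big(\log N/(\log\log N)^2\big).$$

Proposition 1 shows that this conclusion can fail when $\log|\mathcal A|\asymp\log N$.

Call a possibly infinite scale satisfying (A1) and (9) *finite-dimensional* if it can be discretized as follows. For each $\varepsilon>0$ and large $N$, there is a subfamily of $(\log N)^{O(1)}$ classes such that every $\Theta_a$ is contained in a member $\Theta_b$ with $\psi_b\le(1+\varepsilon)\psi_a$ on $I_N$. This holds if $a$ ranges over a compact box, $\Theta_a$ is monotone in each coordinate, and $c_a$, $\rho_a$, $\beta_a$ are Lipschitz in $a$.

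COROLLARY 2. *For a finite-dimensional scale and a fixed bounded metric $d$, the following are equivalent.*

(i) *There are estimators $V_n$ and a constant $C$ such that, for all large $n$, all $a$ and all $\theta\in\Theta_a$,*
$$P_\theta\{d(V_n,\theta)>e^{(\log\log n)^C}\psi_a(n)\}\le\tfrac14 .$$

(ii) *For each $\varepsilon>0$ there is a constant $C$ such that, for all large $N$, some estimators satisfy $\ell(E_\varepsilon(a,\theta))\le(\log\log N)^C$ for all $a$ and all $\theta\in\Theta_a$.*

**5. Discussion.** The exceptional sets depend on $\theta$. At a given $n$, the worst case over all parameters still shows the penalties found by Lepski (1990) and Cai and Low (2005a). What the results above establish is that no parameter is unfavorable for more than a small fraction of the sample sizes.

There is a parallel with spatial averaging. The length in (8) is that of a single interval from $n$ to $n\log n$. Among the sample sizes from $n$ to $n(\log n)^q$ within one $I_N$, the exceptional fraction is therefore at most about $1/q$. Neighborhoods in sample size thus play a role similar to that of neighborhoods in space, and they are available in problems with no spatial structure.

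The procedures are asymptotic, and we make no claim about their computational cost or their performance in moderate samples. We have not determined whether the factor $(\log\Lambda)^2$ in Theorem 4 can be reduced.

**6. Proofs.** Throughout, $t=\log N$ and $N$ is large. Constants $C_0$ depend only on $p$ and $K$, while constants $C$ may also depend on $\varepsilon$ and $J$. Both may change from line to line.

6.1. *Preparatory results.* A *median* of $L$ points is one of the points which minimizes the radius of a closed ball, centered at that point, containing more than $L/2$ of them. The first lemma is standard.

LEMMA 1. *Let $Y$ be a median of $L$ independent copies of an estimator $T$. If $P\{d(T,\theta)>r\}\le1/4$, then $P\{d(Y,\theta)>3r\}\le e^{-L/8}$. If $L\ge5$, then $E\,d(Y,\theta)^{2p}\le3L^3(3\|d(T,\theta)\|)^{2p}$.*

PROOF. Suppose that more than half of the copies are within $r$ of $\theta$. Then the minimal radius is at most $2r$, and the corresponding ball contains one of these copies. Hence $d(Y,\theta)\le3r$, and the first claim follows from Hoeffding's inequality.

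If $L\ge5$ and $d(Y,\theta)>3r$, then at least three copies are farther than $r$ from $\theta$. This has probability at most $L^3(\|d(T,\theta)\|/r)^{3p}$. Integration gives the second claim. $\square$

The next lemma explains Step 4.

LEMMA 2. *Let $U_b$ be finitely many points with probabilities $\pi_b$, and let $0<\eta\le1/25$. Let $\mathcal S$ have the smallest diameter among sets of mass at least $1-2\sqrt\eta$.*

(i) *If a set of mass at least $1-2\sqrt\eta$ lies within $r$ of $\theta$, then $\mathcal S$ lies within $3r$ of $\theta$.*

(ii) *For every $\theta$ and every set $\mathcal R$ of mass at least $1-\eta$,*
$$\frac1{\pi(\mathcal S)}\sum_{b\in\mathcal S}\pi_bd(U_b,\theta)^p\le\frac{1+3^p\sqrt\eta}{1-2\sqrt\eta}\sum_{b\in\mathcal R}\pi_bd(U_b,\theta)^p .$$

PROOF. In (i), $\mathcal S$ has diameter at most $2r$. It meets the given set, since both have mass above $1/2$.

For (ii), let $s$ be the sum on the right and put $r^p=s/\sqrt\eta$. By Markov's inequality, the points of $\mathcal R$ within $r$ of $\theta$ have mass at least $1-2\sqrt\eta$. By (i), the points of $\mathcal S\setminus\mathcal R$ contribute at most $\eta(3r)^p=3^p\sqrt\eta\,s$ to the sum on the left. $\square$

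The following is a version of the method of Lepski (1990).

LEMMA 3. *Assume* (O1) *and* (O2). *Let $n\ge N^{2/3}$ and $5\le L\le t^2$. For each $m$ there is an estimator $V$ based on $n$ observations such that, for all $a$ and $\theta\in\Theta_a$,*

$$P_\theta\{d_m(V,\theta)>C_0L^{\rho_a}\psi_a(n)\}\le|\mathcal A|e^{-L/8},\qquad E_\theta\,d_m(V,\theta)^{2p}\le C_0L^3 .$$

PROOF. List $\mathcal A$ in order of nondecreasing $\rho_b$. Let $Y_b$ be a median of $L$ copies of the estimator in (O2), computed on disjoint blocks of size $\lfloor n/L\rfloor$. Put $r_b=C_0(Lv_n)^{\rho_b}$, which is nonincreasing along the list. Let $V=Y_b$ for the last $b$ such that $d_m(Y_b,Y_c)\le2r_c$ for all earlier $c$.

By Markov's inequality and Lemma 1, with probability at least $1-|\mathcal A|e^{-L/8}$ we have $d_m(Y_c,\theta)\le r_c$ for all $c$ up to and including $a$. On this event $a$ qualifies, and so $d_m(V,\theta)\le3r_a$. Finally, $V$ is always within distance 1 of the first $Y_b$, to which the moment bound of Lemma 1 applies. $\square$

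6.2. *Risk of the selection procedure.* The following result is the main step in the proofs of the upper bounds.

PROPOSITION 2. *Assume* (A1), *and assume* (3) *for $n\ge N^{2/3}$. Suppose that*

$$|\log\psi_a(n)-\rho_a\log v_n|\le K\log\Lambda,\qquad\log(|\mathcal A|t/\delta)\le\Lambda\le e^{t^{2/3}}, \tag{11}$$

*where $\rho_a\in[1/K,K]$. The parameters $\lambda,B,D$ can be chosen so that the following holds for all $a$ and $\theta\in\Theta_a$.*

*For each round $k$ there is an event $G_k$, with $P_\theta(G_k^c)\le t\Lambda^C\delta$, on which $d_{m_k}(S_k,\theta)\le27\Lambda\psi_{a,k}$. Moreover,*

$$\|d_{m_k}(S_k,\theta)1_{G_k}\|\le(1+C_0\sqrt\varepsilon)\psi_{a,k} \tag{12}$$

*for all but $C|\mathcal B|(\log\Lambda)^2$ rounds, where*

$$\mathcal B=\{b:|\rho_b-\rho_a|\le40K(\log\Lambda)/t\}.$$

*Under* (9), *the number of rounds in which* (12) *fails is also at most $C\log(1+|\mathcal A|)(\log\Lambda)^2$.*

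Note also that $S_k$ is always within distance 1 of the pilot in Step 1, since (11) gives $2\Lambda\psi_{b,k}\le1$.

PROOF. Set

$$\lambda=\varepsilon^{-1}\log(|\mathcal A|/\varepsilon),\qquad\gamma=\lambda^{-1}\Lambda^{-122K},\qquad B=\lceil\Lambda(6\Lambda/\gamma)^{2p}\rceil .$$

By (11), $\Lambda\ge\log t$ and $\lambda\le\Lambda^2$. We can therefore take an integer $D\le C\log\Lambda$ such that, whenever $j\le k-D$,

$$Bm_j\le n_k,\qquad\Lambda\psi_a(n_k)\le\gamma\psi_{a,j}/2\quad\text{for all }a. \tag{13}$$

Now fix $a$ and $\theta\in\Theta_a$.

*Estimation of risks.* In round $k$ write $d=d_{m_k}$, and let $F_k=\{d(V,\theta)\le\Lambda\psi_{a,k}\}$. Define the deterministic quantities

$$R_{b,k}=\|d(U_{b,k},\theta)1_{F_k}\|,\qquad R_k=\|d(V,\theta)1_{F_k}\|,\qquad x_{b,k}=\max_{j\le k-D}\Big(\frac{R_{b,j}}{\psi_{b,j}}-1\Big)_+ .$$

On $F_k$, replacing $T_{a,m_k}$ by $V$ in Step 1 cannot increase the loss. Hence $R_{a,k}\le\psi_{a,k}$ and $x_{a,k}=0$ for all $k$. With $\bar\psi_{b,k}=\max(\psi_{a,k},\psi_{b,k})$ we also have

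$$|R_{b,k}-R_k|\le2\Lambda\psi_{b,k},\qquad d(U_{b,k},\theta)1_{F_k}\le3\Lambda\bar\psi_{b,k}. \tag{14}$$

Consider a round $j\le k-D$. With probability at least $1-(B+1)\delta$, the event $F_j$ occurs on all $B$ blocks and, by (13), $V_{n_k}^{m_j}$ is within $\gamma\psi_{a,j}/2$ of $\theta$.

By (14) and Hoeffding's inequality, the average of $d_{m_j}(U_{b,j},\theta)^p1_{F_j}$ over the blocks is within $(\gamma\bar\psi_{b,j}/2)^p$ of $R_{b,j}^p$, except with probability $2e^{-2\Lambda}\le2\delta/|\mathcal A|$. Now use Minkowski's inequality and $|y^{1/p}-z^{1/p}|\le|y-z|^{1/p}$. We obtain an event $F_k'$, depending only on the auxiliary sample, on which

$$|\hat R_{b,j}-R_{b,j}|\le\gamma\bar\psi_{b,j}\qquad\text{for all }b\text{ and all }j\le k-D. \tag{15}$$

Since $|\mathcal K|\le Ct$, the event $G_k=F_k\cap F_k'$ has the stated probability.

*Comparison of weights.* Put

$$g_{b,k}=\log(\psi_{b,k}/\psi_{a,k}),\qquad w_{b,k}=e^{-\lambda(g_{b,k}+x_{b,k})},\qquad\hat w_{b,k}=e^{-\lambda(g_{b,k}+\hat x_{b,k})}.$$

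Then $\pi_b\propto\hat w_{b,k}$ and $w_{a,k}=1$. Let $z_b=(\rho_b-\rho_a)t$. Since $t/2\le\log(1/v_{m_k})\le3t$, condition (11) divides the classes into three groups.

- For $b\in\mathcal B$, we have $|g_{b,k}|\le122K\log\Lambda$ in every round. On $F_k'$, (15) gives $|\hat x_{b,k}-x_{b,k}|\le1/\lambda$, and so $e^{-1}\le\hat w_{b,k}/w_{b,k}\le e$.
- If $z_b<-40K\log\Lambda$, call $b$ *slow*. Then $g_{b,k}\ge1$ in every round, and so $\hat w_{b,k}\le e^{-\lambda}$.
- If $z_b>40K\log\Lambda$, call $b$ *fast*. Then $10\log\Lambda\le z_b/4\le-g_{b,k}\le4z_b$ in every round.

In particular, on $F_k'$ the total weight is at least $1/e$. The classes with $g_{b,k}>1$ then have $\pi$-mass at most $e|\mathcal A|e^{-\lambda}\le e\varepsilon$. By (14) and Lemma 2(i), $d(S_k,\theta)\le9e\Lambda\psi_{a,k}$ on $G_k$. This proves the first assertion.

Say that $b$ is *wrong* in round $k$ if $R_{b,k}>e^{2\varepsilon}\psi_{a,k}$. We show that in most rounds the wrong classes have small mass.

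Let $k_0$ be the first round with $R_k>\psi_{a,k}/2$, and put $k_0=\infty$ if there is none. By (14), no fast class is wrong before round $k_0$. If $k\ge k_0+D$ and $b$ is fast, then (14) and (15) give $\hat R_{b,k_0}\ge\psi_{a,k_0}/4$ on $F_k'$. Consequently

$$\hat x_{b,k}\ge e^{z_b/4}/4-1\ge4z_b+1,$$

and so $\hat w_{b,k}\le e^{-\lambda}$.

Next suppose that $b\in\mathcal B$ is wrong in round $k$ and that $g_{b,k}+x_{b,k}<\varepsilon$. Then

$$R_{b,k}/\psi_{b,k}>e^{2\varepsilon-g_{b,k}}>e^{x_{b,k}+\varepsilon}\ge1+x_{b,k}+\varepsilon .$$

Thus $b$ belongs to the deterministic set

$$\mathcal C_k=\{b\in\mathcal B:\ g_{b,k}+x_{b,k}<\varepsilon,\ \ x_{b,k+D}\ge x_{b,k}+\varepsilon\}.$$

Every other wrong $b\in\mathcal B$ has $w_{b,k}\le e^{-\lambda\varepsilon}=\varepsilon/|\mathcal A|$.

Let $Z_k=\sum_{b\in\mathcal B}w_{b,k}$, so that $Z_k\ge1$. Call round $k$ *costly* if $\sum_{b\in\mathcal C_k}w_{b,k}>\varepsilon Z_k$. Suppose that $k$ is not costly and that $k\notin[k_0,k_0+D)$. On $F_k'$, the wrong classes then have $\pi$-mass at most

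$$\frac{e\varepsilon Z_k+e\varepsilon}{Z_k/e}\le15\varepsilon .$$

Apply Lemma 2(ii) with $\eta=15\varepsilon$, taking for $\mathcal R$ the classes which are not wrong. Multiply by $1_{F_k}$ and take expectations over the main sample, which is independent of $\pi$. This yields (12). It remains to count the costly rounds.

*First count.* Fix $b\in\mathcal B$ and a residue class modulo $D$. The sequence $x_{b,k}$ is nonnegative and nondecreasing. Whenever $b\in\mathcal C_k$, it is below $\varepsilon+122K\log\Lambda$ and increases by at least $\varepsilon$ before the next round in the residue class. This can happen at most $C\log\Lambda$ times. A costly round has $\mathcal C_k\ne\varnothing$, so there are at most $C|\mathcal B|D\log\Lambda$ costly rounds.

*Second count.* Under (9), for $b\in\mathcal B$,

$$|g_{b,k+1}-g_{b,k}|\le\sigma:=C(\log\Lambda)/t .$$

Hence $Z_{k+D}\le e^{\lambda\sigma D}Z_k$ whenever $k,k+D\in\mathcal K$. If round $k$ is costly, the right side can be multiplied by $1-\varepsilon(1-e^{-\lambda\varepsilon})\le e^{-\varepsilon/2}$. Also $1\le Z_k\le|\mathcal A|\Lambda^{122K\lambda}$. The number of costly rounds in a residue class is therefore at most

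$$1+\frac2\varepsilon\big(\log|\mathcal A|+122K\lambda\log\Lambda+\lambda\sigma|\mathcal K|\big)\le C\log(1+|\mathcal A|)\log\Lambda .$$

Summing over the $D$ residue classes completes the proof. $\square$

6.3. *Proofs of the main results.* By (4) and (A2), passing from $m_k$ to the sample sizes in round $k$ changes normalized risks by a factor of at most $e^{C_0\varepsilon}$. These sample sizes have length at most $\varepsilon+O(1/N)$. In Theorems 2 and 4 it thus suffices to work with rounds and to obtain the factor $1+C_0\sqrt\varepsilon$, after which $\varepsilon$ can be renamed.

PROOF OF THEOREM 1. If the asserted inequality holds for $f=0$ and $i=2$, there is nothing to prove. Otherwise the exceptional set $E_0$ of the zero function has length less than $\log t$.

For a constant $C_1>0$ to be chosen, $I_N$ contains at least $t/(2\log t)$ disjoint intervals of the form $I=[n_1,n_1te^{-C_1}]$. One of them satisfies $\ell(I\cap E_0)\le1$.

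Let $g$ be smooth, compactly supported and equal to a positive constant on $[-1,1]$, with Hölder seminorm of order $\alpha_1$ at most $M$. Put

$$f(x)=h^{\alpha_1}g((x-x_0)/h),\qquad h=Qn_1^{-1/(1+2\alpha_1)} .$$

Choose the constant $Q$ so large that $c_n\le h$ on $I$ and that $\Delta=f(x_0)$ satisfies $\Delta^2>8Bn_1^{-2\rho(\alpha_1)}$. Then $f\in F(\alpha_1,M)$, and $n\|f\|_2^2\le C_2e^{-C_1}t$ on $I$, where $C_2$ does not depend on $C_1$.

Let $d_n$ be the square root of the loss in (2). For $n\in I\setminus E_0$ put $\Omega=\{d_n(\hat f_n,0)>\Delta/2\}$. Markov's inequality gives $P_0(\Omega)\le e^{-ct}$, where $c=2\rho(\alpha_2)-2\rho(\alpha_1)>0$. The likelihood ratio $dP_f/dP_0$ has second moment $e^{n\|f\|_2^2}$ under $P_0$. Hence

$$P_f(\Omega)^2\le\exp(C_2e^{-C_1}t-ct)\le\tfrac14$$

if $C_1$ is large enough. Since $d_n(f,0)=\Delta$, the risk at $f$ is at least $\Delta^2/8>Bn^{-2\rho(\alpha_1)}$. Finally, $\ell(I\setminus E_0)\ge\log t-C_1-2$. $\square$

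PROOF OF PROPOSITION 1. Put $n_j=4^jN$ and $h_j=n_j^{-1/2}$. For $1\le j\le H$ let

$$g_j(x)=Qh_j^{1/2}\big(1-Q^2|x-x_0|/h_j\big)_+ .$$

For $\sigma\in\{-1,1\}^H$ let $f_\sigma=\sum_j\sigma_jg_j$, and consider the classes $f_\sigma+F(\frac12,1)$. We have

$$|g_j(x)-g_j(y)|\le\min\big(Qh_j^{1/2},\,Q^3h_j^{-1/2}|x-y|\big).$$

Summing two geometric series shows that all these classes lie in $F(\frac12,M)$, with $M$ depending only on $Q$.

Let $n_{j-1}<n\le n_j$. Changing $\sigma_j$ moves $f_\sigma(x_0)$ by $2Qn_j^{-1/4}$. Since $\sqrt n\|2g_j\|_2\le2$, the error probabilities of any test between the two functions add up to at least $2\Phi(-1)>0.3$. One of the two therefore has mean squared error at least $0.15Q^2n_j^{-1/2}$, which exceeds $Bn^{-1/2}$ if $Q$ is large.

Thus every $n\in(N,4^HN]$ is exceptional for at least half of the functions $f_\sigma$. Averaging over $\sigma$ proves the result. $\square$

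PROOF OF THEOREM 2. By (O3), $|\mathcal A|\le Ct$. Let

$$\delta=t^{-11Kp-3},\qquad L_1=\lceil8\log(|\mathcal A|/\delta)\rceil,\qquad L_2=\lceil C_0t\rceil,$$

where the last constant is chosen large below. Lemma 3 with $L=L_1$ provides pilots $V_n^m$ satisfying (3) with $\Lambda=(\log t)^{K+1}$. Proposition 2 applies, and $|\mathcal B|\le C\log\Lambda$. Thus (12) fails in at most $C(\log\log t)^3$ rounds.

The event $G_k^c$ is not yet rare enough to be neglected in the risk, so $S_k$ needs a safeguard. This safeguard is the source of the term $\log\log N$ in (6).

*Construction.* In round $k$ put $m=m_k$ and $d=d_m$. For $i=1,2$, let $Y_i$ be a median of $L_i$ independent copies of $V^m_{\lfloor m/L_i\rfloor}$. Let $W^*$ be the estimator of Lemma 3 with $m$ observations and $L=L_2$. Let $W$ be whichever of $Y_2$ and $W^*$ is closer to $Y_1$. Then

$$d(W,\theta)\le\min\{d(Y_2,\theta),d(W^*,\theta)\}+2d(Y_1,\theta). \tag{16}$$

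Put $D'=\lceil(\log t+C)/\varepsilon\rceil$. For each round $j\le k-D'$, let $W_j$ be the estimator of Lemma 3 with $m_k$ observations, $L=L_2$ and metric $d_{m_j}$. By (O1), the constant in $D'$ can be chosen so that the error bound $C_0L_2^{\rho_a}\psi_{a,k}$ of $W_j$ is at most $\varepsilon\psi_{a,j}/2$ for every $a$, and so that $L_2m_j\le m_k$.

For $i=1,2$, compute $L_2$ independent copies of $V^{m_j}_{\lfloor m_j/L_i\rfloor}$. Let $q_{j,i}$ be the $\lceil L_2/8\rceil$th largest of their $d_{m_j}$-distances from $W_j$. With $u_k=\log(1/v_{m_k})$, define

$$\hat r_k=\max_{j\le k-D',\ i=1,2}q_{j,i}^{\,u_k/u_j}.$$

The final estimator is

$$\hat\theta=\begin{cases}S_k,&\text{if }d(S_k,W)\le t^{3K}\hat r_k,\\ W,&\text{otherwise.}\end{cases}$$

Independence between the different parts of this construction is not required.

*Analysis.* Fix $\theta\in\Theta_a$. Call round $j$ *quiet* if

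$$P_\theta\big\{d_{m_j}\big(V^{m_j}_{\lfloor m_j/L_i\rfloor},\theta\big)>\varepsilon\psi_{a,j}\big\}\le\tfrac14\qquad\text{for }i=1,2 .$$

By Lemmas 1 and 3, condition (A2) and Hoeffding's inequality, there is an event $H$ with $P_\theta(H^c)\le Ct\,e^{-L_2/128}$ on which the following hold.

(a) $d(W^*,\theta)\le C_0t^{\rho_a}\psi_{a,k}$ and $d(Y_2,\theta)\le t^{2K}\psi_{a,k}$. If $k$ is quiet, then $d(Y_2,\theta)\le3\varepsilon\psi_{a,k}$.

(b) For all $j\le k-D'$ and $i=1,2$, $\ q_{j,i}\le t^{2K}\psi_{a,j}$.

(c) If $j\le k-D'$ is not quiet, then $\max_iq_{j,i}\ge\varepsilon\psi_{a,j}/2$.

For (b), note that each copy is farther than $\Lambda\psi_a(\lfloor m_j/L_i\rfloor)$ from $\theta$ with probability at most $\delta\le1/16$. For (c), note that for one value of $i$ each copy is farther than $\varepsilon\psi_{a,j}$ from $\theta$ with probability above $1/4$.

We have $1\le u_k/u_j\le3$, and (O1) says that $\psi_{a,j}\asymp e^{-\rho_au_j}$. On $H$ it follows that

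$$\hat r_k\le t^{7K}\psi_{a,k},\qquad\text{and}\qquad\hat r_k\ge\psi_{a,k}/C\ \text{ if some }j\le k-D'\text{ is not quiet}. \tag{17}$$

Let $G$ be the intersection of $G_k$ with the event that $d(Y_1,\theta)\le t^{\rho_a}\psi_{a,k}$ and, if $k$ is quiet, that $d(Y_1,\theta)\le3\varepsilon\psi_{a,k}$. By Lemma 1 and Proposition 2, $P_\theta(G^c)\le t^2\delta$.

We first dispose of the complement of $G\cap H$. By Lemma 3, each of $S_k$, $Y_2$ and $W^*$ has a loss whose $2p$th moment is at most $N$. Since $\psi_{a,k}\ge N^{-3K}$, the Cauchy–Schwarz inequality shows that $H^c$ contributes $o(\psi_{a,k}^p)$ to $E\,d(\hat\theta,\theta)^p$, provided the constant in $L_2$ is large enough. On $H$, (a) and (17) give $d(\hat\theta,\theta)\le t^{11K}\psi_{a,k}$. Hence $H\setminus G$ also contributes $o(\psi_{a,k}^p)$.

On $G\cap H$, Proposition 2 and (16) show that both $S_k$ and $W$ are within $C_0t^{\rho_a}\psi_{a,k}$ of $\theta$. This proves (5).

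Let $k_1$ be the first round which is not quiet, with $k_1=\infty$ if there is none. On $G\cap H$ there are two cases to consider.

- If $k<k_1$, then (16) gives $d(W,\theta)\le9\varepsilon\psi_{a,k}$. Hence $d(\hat\theta,\theta)\le d(S_k,\theta)+9\varepsilon\psi_{a,k}$.
- If $k\ge k_1+D'$, then (17) gives $d(S_k,W)\le t^{3K}\hat r_k$. Hence $\hat\theta=S_k$.

Consequently $\|d(\hat\theta,\theta)\|\le(1+C_0\sqrt\varepsilon)\psi_{a,k}$ in all but $D'+C(\log\log t)^3$ rounds. The corresponding sample sizes have length at most $\log t+C(\log\log t)^3$, which is (6). $\square$

PROOF OF THEOREM 3. Take $p=2$, and let $d_n$ be the square root of the loss. Put $v_n=1/n$ for the risk (2) and $v_n=(\log n)/n$ for the sup norm. Let $r(n,M;\alpha,d)$ be the square root of the minimax risk over $F(\alpha,M)$ in model (1) under the metric $d$. In this proof $K$ may depend on the rectangle and on the sequence $c_n$, but not on $\varepsilon$.

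We use the following standard facts, which hold uniformly for $\alpha$ and $M$ in compact subsets of $(0,\infty)$. See Ibragimov and Hasminskii (1981), Tsybakov (2009) and, for the risk (2), Cai and Low (2005a).

- The minimax risk satisfies $r(n,M;\alpha,d_n)\asymp v_n^{\rho(\alpha)}$.
- Let $T'$ be the local polynomial estimator of degree $\lceil\alpha^*\rceil$ with bandwidth $v_n^{1/(1+2\alpha)}$. On $F(\alpha',M)$, $\alpha\le\alpha'\le\lceil\alpha^*\rceil$, its error has $L_4$ norm $O(v_n^{\rho(\alpha)})$. This holds at every point when $v_n=1/n$, and in sup norm when $v_n=(\log n)/n$.
- The equivalent kernels of $T'$ are bounded in $L_1$.

*Discretization.* Fix $\varepsilon\in(0,1)$ and put $h=N^{-4/\min(\alpha_*,1)}$. Let $\alpha_b$ range over the points of $[\alpha_*,\lceil\alpha^*\rceil]$ in a grid which contains the integers and has spacing $1/\lceil\varepsilon^{-1}\log(1/h)\rceil$. Let $M_b$ range over the numbers $M_*e^{i\varepsilon}$, $i\ge0$, which do not exceed $e^2M^*$. Let $\Theta_b$ consist of the continuous functions within sup distance $N^{-3}$ of $F(\alpha_b,M_b)$. Put

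$$\psi_b(n)=(1+\varepsilon)\,r(n,M_b;\alpha_b,d_n),\qquad\rho_b=\rho(\alpha_b).$$

The standard facts give (O1) and (O2), and (O3) holds with $J$ depending on $\varepsilon$.

*Condition* (A1). Fix $b$, and write $r=r(n,M_b;\alpha_b,d_n)$. Take an estimator $T$ whose root risk over $F(\alpha_b,M_b)$ is at most $(1+\varepsilon/2)r$. Let $\tilde T=T$ if $d_n(T,T')\le1$, and let $\tilde T=T'$ otherwise.

Suppose that $g\in F(\alpha_b,M_b)$ and $\|f-g\|_\infty\le N^{-3}$. The total variation distance between the two distributions of $Z_n$ is at most $N^{-2}$. When $d_n(T',g)\le1/2$, we have $d_n(\tilde T,g)\le\min\{d_n(T,g),3/2\}$. Otherwise $d_n(\tilde T,g)\le1+d_n(T',g)\le6\,d_n(T',g)^2$. Therefore

$$E_fd_n(\tilde T,g)^2\le E_gd_n(T,g)^2+\tfrac94N^{-2}+36E_fd_n(T',g)^4 .$$

The last two terms are $o(r^2)$, because $2\rho_b$ is bounded away from 1 and $n\le N^2$. Since $d_n(f,g)\le N^{-3}$, condition (A1) follows.

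*Condition* (A2). For fixed $\alpha$ and $d$, the quantity $r$ is nonincreasing in $n$ and nondecreasing in $M$, and $r(n,sM)=s\,r(s^2n,M)$. It follows that

$$r(m,M)\le(n/m)^{1/2}r(n,M)\quad(m\le n),\qquad r(n,sM)\le s\,r(n,M)\quad(s\ge1). \tag{18}$$

This proves (A2) when the metric is fixed. For shrinking neighborhoods, $d_n^2\le(c_m/c_n)d_m^2$ and $c_m/c_n\le(n/m)^\gamma$. Use a nearly minimax estimator on the smaller neighborhood and $T'$ outside it. This gives

$$r(n,M;\alpha,d_m)^2\le\{1+C_0(1-c_n/c_m)\}\,r(n,M;\alpha,d_n)^2\le(n/m)^{C_0\gamma}\,r(n,M;\alpha,d_n)^2 .$$

Together with (18), this proves (A2).

*Approximation of the scale.* Given $(\alpha,M)$, let $\alpha_b$ be the smallest grid point with $\alpha_b\ge\alpha$, and choose $M_b\in[e^\varepsilon M,e^{2\varepsilon}M]$. The integer $k$ in the definition of the Hölder class is the same for $\alpha$ and $\alpha_b$. Hence $F(\alpha_b,M_b)\subset F(\alpha,M_b)$, and (18) gives

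$$\psi_b(n)\le(1+\varepsilon)e^{2\varepsilon}r(n,M;\alpha,d_n).$$

We claim that $F(\alpha,M)\subset\Theta_b$. Given $f\in F(\alpha,M)$, extend $\phi=f^{(k)}$ as a constant to the right of 1, and put $\phi_h(x)=h^{-1}\int_x^{x+h}\phi$. Then

$$|\phi_h(x)-\phi_h(y)|\le M\min\big(|x-y|^{\alpha-k},\,h^{\alpha-k-1}|x-y|\big)\le Mh^{\alpha-\alpha_b}|x-y|^{\alpha_b-k},$$

and $h^{\alpha-\alpha_b}\le e^\varepsilon$. Let $g$ have $k$th derivative $\phi_h$ and the same lower derivatives at 0 as $f$. Then $g\in F(\alpha_b,M_b)$. If $k=0$, then $\|g-f\|_\infty\le Mh^{\alpha}$. If $k\ge1$, then

$$\Big|\int_0^x(\phi_h-\phi)\Big|=\Big|\frac1h\int_0^h\Big(\int_x^{x+s}\phi-\int_0^s\phi\Big)ds\Big|\le Mh,$$

and so $\|g-f\|_\infty\le Mh$. In both cases the distance is below $N^{-3}$, which proves the claim.

Theorem 2 now gives (7), with a constant which does not depend on $\varepsilon$. It also gives (8), with $O(\varepsilon)$ in place of $\varepsilon_N$. Let $\varepsilon$ decrease to zero sufficiently slowly along $N=2^{2^i}$, and use the resulting estimators on the successive intervals $I_N$. Finally, replace each estimator by its conditional expectation given $Z_n$. By sufficiency this is an estimator, and by convexity its risk is no larger. $\square$

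PROOF OF THEOREM 4. We may assume that $\log\Lambda\le\sqrt t$ and $\log|\mathcal A|\le t$, since otherwise the asserted bound exceeds $\ell(I_N)$. By (9), condition (A2) holds with $2K$ in place of $K$.

Let $L=\lceil C_0t\rceil$. As pilot, take a median of $L$ copies of the estimator in (10), computed on blocks of size $\lfloor n/L\rfloor$. By Lemma 1, it satisfies (3) with $\delta=e^{-L/8}$ and with $\Lambda^{2K+2}$ in place of $\Lambda$. For this new value of $\Lambda$, condition (11) holds with $v_n=1/n$, so Proposition 2 applies.

By Lemma 1, the $2p$th moment of the loss of the pilot, and hence that of $S_k$, is at most $N^{2Kp+1}$. Also $P_\theta(G_k^c)\le N\delta$ and $\psi_{a,k}\ge N^{-3K}$. If the constant in $L$ is large enough, the Cauchy–Schwarz inequality gives

$$\|d_{m_k}(S_k,\theta)1_{G_k^c}\|=o(\psi_{a,k}).$$

The theorem follows from (12) and the second count in Proposition 2. $\square$

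PROOF OF COROLLARY 2. To see that (i) implies (ii), apply Theorem 4 to the subfamily in the definition of a finite-dimensional scale. Here $\log|\mathcal A|=O(\log t)$ and $\log\Lambda=(\log t)^{O(1)}$.

Conversely, assume (ii) with $\varepsilon=1$. Given $n$, put $N=\lceil n^{2/3}\rceil$ and $s=10(\log\log n)^C$. Draw an integer $n'\in[ne^{-s},n]\subset I_N$ with probability proportional to $1/n'$, and let $V_n=\hat\theta_{n'}$.

For each $\theta\in\Theta_a$, the chance that $n'$ is exceptional is at most $1/8$. When $n'$ is not exceptional, Markov's inequality shows that $d(V_n,\theta)\le16\psi_a(n')$ with probability at least $7/8$. Since $\psi_a(n')\le e^{2Ks}\psi_a(n)$, statement (i) follows. $\square$
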